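\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\et}{{\text{\rm\'et}}}
\newcommand{\cont}{{\operatorname{cont}}}
\newcommand{\nr}{{\operatorname{nr}}}
\newcommand{\tors}{{\operatorname{tors}}}
\newcommand{\dv}{{\operatorname{div}}}
\newcommand{\car}{\operatorname{char}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Coker}{\operatorname{Coker}}
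\newcommand{\gr}{\operatorname{gr}}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{\'Etale cycle classes without smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a quasi-compact separated integral scheme with function field $K$, and let $l$ be
any prime. We prove an exact sequence
\[0\to \bigl(\varprojlim H^3_\nr(K/X,\Z/l^r(2))\bigr)\otimes\Q/\Z\to
H^3_\nr(K/X,\Q_l/\Z_l(2))\to \hat C_\tors\to 0.\]
Here $\hat C$ is the fourth continuous cohomology group of the Riemann--Zariski space of $X$,
modulo $l$-adically convergent sums of products of two divisors. The left term is the maximal
divisible subgroup. This extends a theorem of Colliot-Th\'el\`ene--Voisin and Kahn on smooth
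varieties: $X$ may be singular, non-noetherian or of mixed characteristic, and $l$ may be a
residue characteristic. There is a similar sequence in every codimension.

The proof uses neither resolution of singularities nor alterations. It rests on a vanishing
theorem for sheaves of symbols on Riemann--Zariski spaces, which is proved by subdividing fans.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth variety over a field $k$, let $l$ be a prime, and let $C^n$ be the cokernel
of the cycle class map
\begin{equation}\label{eqcl}
CH^n(X)\otimes\Z_l\to H^{2n}_\cont(X,\Z_l(n)).
\end{equation}
The target is continuous \'etale cohomology, with logarithmic Hodge--Witt coefficients if
$l=\car k$. After the work of Colliot-Th\'el\`ene and Voisin over $\C$ \cite{ctv}, Kahn
\cite[Th.~1.1]{kahn} established an exact sequence
\begin{equation}\label{eqkahn}
0\to H^0(X,\sH^3_\cont(\Z_l(2)))\otimes\Q/\Z\to H^0(X,\sH^3(\Q_l/\Z_l(2)))\to C^2_\tors\to 0.
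\end{equation}

The middle group depends only on the valuations of the function field which have a centre on
$X$. It therefore makes sense when no smooth model is known, and when there is no base field. This
article extends \eqref{eqkahn} to that generality.

Let now $X$ be any quasi-compact separated integral scheme, with function field $K$. Let
$\X=\varprojlim X'$ be its Riemann--Zariski space, where $X'$ runs through the blow-ups of $X$ in
nonzero ideals of finite type. Its points are the valuation rings $V$ of $K$ centred on $X$, and
its local ring at $V$ is $V$ \cite[Ch.~II, App.~E]{fk}. Its \'etale site carries Tate twists
$\Z/l^r(n)$, recalled in \S\ref{twists}. They are $\mu_{l^r}^{\otimes n}$ where $l$ is
invertible, and are defined by symbols of units elsewhere. Write $H^3_\nr(K/X,-)$ for the group
of classes in $H^3(K,-)$ which come from $H^3(V,-)$ for every $V\in\X$.

Let $Z^n$ be the free abelian group on $\Pic(\X)^n$, and let $\hat Z^n$ be its $l$-adic
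completion. Products of first Chern classes define a map
\begin{equation}\label{eqclhat}
\hat Z^n\to H^{2n}_\cont(\X,\Z_l(n)),
\end{equation}
whose cokernel we denote by $\hat C^n$.

\begin{thm}\label{main}
For every quasi-compact separated integral scheme $X$ and every prime $l$, there is an exact
sequence
\[0\to \bigl(\varprojlim_r H^3_\nr(K/X,\Z/l^r(2))\bigr)\otimes\Q/\Z\to
H^3_\nr(K/X,\Q_l/\Z_l(2))\to \hat C^2_\tors\to 0.\]
Its left term is the maximal divisible subgroup of its middle term.
\end{thm}

If $X$ is a smooth variety, the middle term is that of \eqref{eqkahn}, and $\hat C^2_\tors$ is the
quotient of $C^2_\tors$ by its maximal divisible subgroup (Proposition \ref{compare}). So the two
sequences coincide whenever $C^2_\tors$ is finite. For singular $X$, the passage to blow-ups cannot
be avoided (\S\ref{other}).

Theorem \ref{main} is the case $n=2$ of the next statement. Let $\alpha$ be the projection from
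the \'etale site to the Zariski site, and put
\begin{align*}
H^i_>(Y,A(n))&=H^i(Y,\tau_{>n}R\alpha_*A(n)),\\
\hat H^i_>(Y,\Z_l(n))&=H^i\bigl(R\varprojlim_r R\Gamma(Y,\tau_{>n}R\alpha_*\Z/l^r(n))\bigr).
\end{align*}

\begin{thm}\label{alln}
Let $l$ be any prime and let $n\ge1$.\\
a) For $X$ as in Theorem \ref{main}, there is an exact sequence
\[0\to \hat H^{2n-1}_>(\X,\Z_l(n))\otimes\Q/\Z\to H^{2n-1}_>(\X,\Q_l/\Z_l(n))\to
\hat C^n_\tors\to0,\]
whose left term is the maximal divisible subgroup of its middle term.\\
b) For $X$ a smooth variety over a field, and with $\Z_l(n)=R\varprojlim\Z/l^r(n)$, there is an
exact sequence
\[0\to H^{2n-1}_>(X,\Z_l(n))\otimes\Q/\Z\to H^{2n-1}_>(X,\Q_l/\Z_l(n))\to C^n_\tors\to0.\]
\end{thm}

The closest earlier result is due to Schreieder \cite[Th.~1.8]{sch}. He computes the torsion in
the cokernel of the cycle map in every codimension, for separated schemes of finite type over a
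field in which $l$ is invertible, in terms of refined unramified cohomology. On smooth varieties,
Alexandrou and Schreieder \cite{as} identify refined unramified cohomology with the cohomology of
truncations as above; see also Kok and Zhou \cite{kz}. Thus b) is Schreieder's theorem when
$l\ne\car k$, and adds only the prime $l=\car k$ to it. On singular schemes Schreieder uses
Borel--Moore homology, and his groups depend on the model: they do not give $H^3_\nr(K/X)$. In
mixed characteristic, Saito and Sato \cite{ss} relate unramified $H^3$ to the cokernel of a cycle
map for regular arithmetic schemes, under hypotheses on the reduction.

The main result here is a). When resolution of singularities is available, $\X$ is a limit of
regular schemes and a) is to be expected. The point is that it holds with no such input, at the
residue characteristics as well. That a limit of blow-ups can replace a resolution is an idea taken
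from Kerz and Strunk \cite{ks}, who kill negative $K$-groups by blowing up. For the regular
behaviour of valuation rings, see Kelly--Morrow \cite{km} and Bouis--Kundu \cite{bok}; the local
results of \S\ref{local} are close to theirs.

Here is the plan of the proof. Let $\sU_q$ be the subsheaf of the constant sheaf $K^M_q(K)/l$ on
$\X$ generated by symbols of units. The key fact (Theorem \ref{vanish}) is that
\[H^a(\X,\sU_q)=0\quad\text{for }a>q,\]
and that $H^q(\X,\sU_q)$ is spanned by products of divisors. On a smooth variety such a vanishing
comes from the Gersten resolution. On $\X$ we use instead the filtration of $K^M_q(K)/l$ by the
number of non-units in a symbol (\S\ref{milnor}). Its graded pieces embed in sheaves whose sections
can be glued after a regular subdivision of a fan (\S\ref{gluing}). Section \ref{coh} identifies
$\sU_n$ with $R^n\alpha_*\Z/l(n)$ and concludes. As in \cite{kahn}, Theorem \ref{main} uses the
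norm residue theorem only in degrees $\le2$.

\section{Milnor $K$-theory of a valued field}\label{milnor}

In this section $m$ is a power of $l$, and $k_*(F)=K^M_*(F)/m$ for a field $F$.

\subsection{Adapted bases}
Let $V$ be a valuation ring, with fraction field $K$, maximal ideal $\fm$, residue field $\kappa$
and valuation $v:K^*\to\Gamma_V$. Let $u_*(V)\subset k_*(K)$ be the subring generated by $V^*$. For
a prime $\fp$ of $V$, let $J_\fp\subset k_*(K)$ be the ideal generated by the $\{1-x\}$ with
$x\in\fp$.

The ring $V$ is the filtered union of its intersections with the finitely generated subfields of
$K$, and these have finite rank. In the rest of the section we assume that $V$ has finite rank.

For $\fp\neq0$, let $\fp^-$ be the next smaller prime. Choose elements $t\in V$ with
$\sqrt{tV}=\fp$ which give a basis modulo $l$ of the torsion-free group $V_{\fp^-}^*/V_\fp^*$.
Doing so for all $\fp\ne 0$ gives a family $(t_i)$, which we call an \emph{adapted basis}. The
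$v(t_i)$ form a basis of $\Gamma_V/m$ over $\Z/m$. Order the indices and, for
$I=\{i_1<\dots<i_j\}$, put
\[t_I=\{t_{i_1},\dots,t_{i_j}\},\qquad \fp_i=\sqrt{t_iV},\qquad \fp_I=\sum_{i\in I}\fp_i.\]

The following lemma is classical, cf.\ \cite{bt,wad}.

\begin{lemma}\label{free}
The ring $k_*(K)/J_\fp$ is a free $k_*(\kappa(\fp))$-module on the $t_I$ with $\fp_I\subset\fp$.
In particular,
\begin{equation}\label{equ}
u_*(V)/(u_*(V)\cap J_\fp)=u_*(V/\fp).
\end{equation}
\end{lemma}

\begin{proof}
Let $B$ be the graded-commutative $k_*(\kappa(\fp))$-algebra with generators $\theta_i$ of degree
$1$, for $\fp_i\subset\fp$, and relations $\theta_i^2=\{-1\}\theta_i$. It is free on the $\theta_I$
and maps to $k_*(K)/J_\fp$. Define $\lambda:K^*\to B_1$ by $t_i\mapsto\theta_i$ for these $i$, and
by reduction on $V_\fp^*$. All $y\in B_1$ satisfy $y^2=\{-1\}y$, so $\lambda(f)\lambda(-f)=0$. The
relation $\lambda(f)\lambda(1-f)=0$ is clear if $f\in V_\fp$, and otherwise follows from
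$\lambda(1-f)=\lambda(-f)$. So $\lambda$ defines an inverse map.
\end{proof}

\subsection{Principal units}

\begin{lemma}\label{units}
If $\fq$ is the prime of height one of $V$, then $J_\fq\subset u_*(V)$.
\end{lemma}

\begin{proof}
Let $0\ne x\in\fq$ and $f\in K^*$. By induction on the length of a symbol, it suffices to show that
$\{1-x,f\}=\{w,u\}$ with $w\in1+\fq$ and $u\in V^*$.

We have $V[1/x]=K$ and $\{1-x,x\}=0$. After multiplying $f$ by a power of $x$ we may therefore
assume that $0\le v(f)<v(x)$, and then that $v(f)>0$. One of $f$ and $x/f$ lies in $\fq$; call it
$a$, and call the other one $b$. Then $b\in\fm$ and $\{1-x,f\}=\pm\{1-ab,a\}$. Put
\[w=\frac{1-ab}{1-a}\in1+\fq,\qquad\text{so that}\qquad 1-w=a\cdot\frac{b-1}{1-a}.\]
The Steinberg relations for $a$ and $w$ give
\[\{1-ab,a\}=\{w,a\}=-\Bigl\{w,\frac{b-1}{1-a}\Bigr\},\]
a familiar identity for Dennis--Stein symbols.
\end{proof}

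\subsection{The filtration by the number of non-units}
Let $\Phi_j\subset k_*(K)$ be the $u_*(V)$-submodule generated by the symbols of length $\le j$.
This definition makes sense in any rank. Since $\{t,t\}=\{-1,t\}$, we have
$\Phi_j=\sum_{|I|\le j}t_Iu_*(V)$. Quotients of $k_*(K)$ carry the image filtration.

\begin{prop}\label{graded}
a) For every prime $\fp$ and every $j\ge0$, multiplication by the $t_I$ induces an isomorphism
\[\bigoplus_{|I|=j}u_*\bigl(V/(\fp+\fp_I)\bigr)\iso\gr_j\bigl(k_*(K)/J_\fp\bigr).\]
b) Suppose $\fm\ne0$, and let $V'=V_{\fm^-}$. Then multiplication by the $t_I$ induces an
isomorphism
\[\bigoplus_I k_*(\kappa)\iso u_*(V')/u_*(V),\]
where $I$ runs through the nonempty finite sets of indices $i$ with $\fp_i=\fm$.
\end{prop}

\begin{proof}
We argue by induction on the rank, the case of rank $0$ being trivial. Let $\fq$ be the prime of
height one.

a) Suppose first that $\fp\ne0$. The $t_i$ with $\fp_i\supsetneq\fp$ reduce to an adapted basis of
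$V/\fp$. In the decomposition of Lemma \ref{free}, the image of $\Phi_j$ is
\[\bigoplus_{\fp_I\subset\fp}t_I\,\Phi_{j-|I|}(V/\fp).\]
So the claim follows from the one for $V/\fp$ and its zero ideal. Suppose now that $\fp=0$. The
claim is trivial for $j=0$. For $j>0$ it reduces to the case $\fp=\fq$, because
$J_\fq\subset\Phi_0$ by Lemma \ref{units}, and $\fq\subset\fp_I$ for $I\ne\emptyset$.

b) In rank one, apply Lemmas \ref{units} and \ref{free}. In higher rank we have
$J_\fq\subset u_*(V)\subset u_*(V')$. By \eqref{equ}, the quotient is then
$u_*(V'/\fq)/u_*(V/\fq)$.
\end{proof}

\section{Sheaves of symbols on a Riemann--Zariski space}

In this section $m=l$. We let $\X$ be any nonempty set of valuation rings of a field $K$ which is
quasi-compact for the Zariski topology and stable under generization. It is an irreducible spectral
space. The sets $\{V\mid f_1,\dots,f_s\in V\}$ form a basis of quasi-compact open subsets.

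\subsection{The vanishing theorem}
Let $\sU_q$ be the subsheaf of the constant sheaf $k_q(K)$ with stalks $u_q(V)$. Put
$\Pic(\X)=H^1(\X,\sO^*)$.

\begin{thm}\label{vanish}
We have $H^a(\X,\sU_q)=0$ for $a>q$. The cup product $\Pic(\X)^{\otimes q}\to H^q(\X,\sU_q)$ is
surjective.
\end{thm}

The proof is an induction on $q$, which requires a larger family of sheaves.

\subsection{Auxiliary sheaves}
Let $\Gamma=K^*/\sO^*$. It is a sheaf of lattice-ordered groups, with stalks $\Gamma_V$. Consider
functors on abelian groups of the form
\[S(M)=\Lambda^{j_1}(M/l)\otimes\dots\otimes\Lambda^{j_s}(M/l),\qquad N=j_1+\dots+j_s\ge0.\]
Write $\gamma_1\cdots\gamma_N$ for the image of $\gamma_1\otimes\dots\otimes\gamma_N$ in $S(M)$. An
ordered basis of $M/l$ gives a basis of $S(M)$ consisting of monomials.

\begin{defn}
For $V\in\X$, let $\sR_V\subset S(\Gamma_V)\otimes k_*(K)$ be the span of the elements
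\begin{equation}\label{eqrel}
\gamma_1\cdots\gamma_N\otimes\{1-x\}a,
\end{equation}
where $a\in k_*(K)$, $x\in K^*$, $v(x)>0$, and $|\gamma_i|\le c\,v(x)$ for some index $i$ and some
integer $c\ge1$. These are the stalks of a subsheaf $\sR$. Put
\[\sA^S_*=(S(\Gamma)\otimes k_*(K))/\sR,\]
and let $\sU^S_*\subset\sA^S_*$ be the image of $S(\Gamma)\otimes\sU_*$.
\end{defn}

To see that $\sR$ is a subsheaf, note that the inequality $|\gamma_i|\le c\,v(x)$ persists on a
neighbourhood of $V$. At each point of this neighbourhood, either $v(x)>0$ or $\gamma_i=0$. For
$N=0$ there are no relations, and $\sU^S_q=\sU_q$.

The filtration $\Phi$ induces a filtration of $\sA^S_q$, with $\Phi_0=\sU^S_q$ and
$\Phi_q=\sA^S_q$.

\begin{lemma}\label{gr}
The rule $s\otimes v(f_1)\wedge\dots\wedge v(f_j)\otimes a\mapsto s\otimes\{f_1,\dots,f_j\}a$
defines an isomorphism
\[\sU^{S\otimes\Lambda^j}_{q-j}\iso\gr_j\sA^S_q.\]
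\end{lemma}

\begin{proof}
A symbol of length $j$ lies in $\Phi_{j-1}$ if one of its entries is a unit, or if two entries are
equal. So both sides are quotients of $S(\Gamma)\otimes\Lambda^j(\Gamma/l)\otimes\sU_{q-j}$, and we
must compare the two kernels at a point $V$. The stalks involved commute with filtered unions of
valued fields. We may thus assume that $V$ has finite rank, and choose an adapted basis.

For a monomial $\mu$ in the $v(t_i)$, let $\fp_\mu$ be the sum of the $\fp_i$ over its factors.
Then
\[\sR_V=\bigoplus_\mu\mu\otimes J_{\fp_\mu}.\]
Indeed, a nonzero $x\in\fm$ lies in $\fp_i$ if and only if $v(t_i)$ lies in the convex subgroup
generated by $v(x)$, and this subgroup is spanned modulo $l$ by the $v(t_i)$ which it contains. The
same formula holds for $S\otimes\Lambda^j$. By \eqref{equ} and Proposition \ref{graded} a), both
stalks are therefore the quotient
\[\bigoplus_\mu\bigoplus_{|I|=j}u_{q-j}\bigl(V/(\fp_\mu+\fp_I)\bigr).\qedhere\]
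\end{proof}

\subsection{Piecewise linear functions}
Let $G$ be the free abelian lattice-ordered group on symbols $[f]$, for $f\in K^*$. By the
Baker--Beynon theorem \cite{bey}, $G$ is the group of continuous, positively homogeneous, piecewise
linear functions with integer coefficients on $\R^{K^*}$ which depend on finitely many coordinates.
The $[f]$ are the coordinates. We write $g^+=\max(g,0)$.

Sending $[f]$ to the class of $f$ defines a homomorphism of lattice-ordered groups
$G\to H^0(\X,\Gamma)$. Let $g(V)\in\Gamma_V$ be the value of $g$ at $V$. For $g\ge0$, the set
$W(g)=\{V\mid g(V)=0\}$ is open. Every nonempty quasi-compact open set has this form: use
$\sum(-[f_i])^+$ for a basic one, and a minimum for a finite union.

For $h\ge0$, let $G_h$ be the quotient of $G$ by the $g$ such that $|g|$ is bounded by a multiple
of $h$. Then
\begin{equation}\label{eqstalk}
\Gamma_V=\varinjlim_{h\ge 0,\ h(V)=0}G_h.
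\end{equation}

\begin{lemma}\label{null}
Let $g,h\ge0$ satisfy $W(g)\subset W(h)$. Then there is an integer $c\geq 1$ such that
$h(V)\le c\,g(V)$ for all $V\in\X$.
\end{lemma}

\begin{proof}
Divide $\Gamma_V$ by the convex subgroup generated by $g(V)$. The corresponding generization of $V$
lies in $W(g)$, hence in $W(h)$. So the inequality holds at $V$ for some $c$. It then holds near
$V$, and $\X$ is quasi-compact.
\end{proof}

\subsection{Gluing}\label{gluing}
The next proposition is modelled on the flabbiness of the sheaf of piecewise polynomials on a
simplicial fan, cf.\ \cite{bbfk}.

\begin{prop}\label{flasque}
For every quasi-compact open $W\subset\X$, the map
\[S(G)\otimes k_q(K)\to H^0(W,\sA^S_q)\]
is surjective. Moreover, $H^a(\X,\sA^S_q)=0$ for $a>0$.
\end{prop}

\begin{proof}
On a spectral space, a sheaf whose sections over quasi-compact open sets all extend globally is
acyclic \cite{kempf}. So it suffices to prove the first assertion. It is clear for $N=0$, since
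$\X$ is irreducible. Assume that $N\ge1$.

Every section comes locally from $S(G)\otimes k_q(K)$. By induction on the size of a finite cover,
it is enough to prove the following.

\smallskip
$(*)$ \emph{Let $W_1,W_2$ be nonempty quasi-compact open sets. If $z\in S(G)\otimes k_q(K)$
vanishes in $\sA^S_q$ on $W_1\cap W_2$, then $z=z_1+z_2$ with $z_i$ vanishing on $W_i$.}
\smallskip

Indeed, if $s_1$ and $s_2$ agree on $W_1\cap W_2$ and $z=s_1-s_2$, then $s_1-z_1=s_2+z_2$ glues
them.

\emph{Step 1: finitely many relations.} At each point of $W_1\cap W_2$, the element $z$ is a sum of
terms \eqref{eqrel}. By \eqref{eqstalk} and quasi-compactness, there are finitely many $h_\nu\ge0$
in $G$ such that the $W(h_\nu)$ cover $W_1\cap W_2$, together with identities
\begin{equation}\label{eqnu}
z=\sum\gamma_1\cdots\gamma_N\otimes\{1-x\}a\qquad\text{in }S(G_{h_\nu})\otimes k_q(K).
\end{equation}
Here the $\gamma$'s lie in $G$. After enlarging $h_\nu$ by functions which vanish at the point
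under consideration, we may arrange from the start that each term has a distinguished index $i$ and
an integer $c\ge1$ with
\begin{equation}\label{eqineq}
(|\gamma_i|-c[x])^+\le h_\nu.
\end{equation}

\emph{Step 2: separation in $\R^{K^*}$.} Write $W_i=W(g_i)$ and $h=\min h_\nu$. By Lemma
\ref{null}, the function $(h-c'(g_1+g_2))^+$ vanishes on $\X$ for some $c'$. Adding it to $g_1$ does
not change $W_1$. After doing so, we have
\begin{equation}\label{eqsep}
g_1(w)=g_2(w)=0\ \Longrightarrow\ h(w)=0\qquad(w\in\R^{K^*}).
\end{equation}

\emph{Step 3: a fan.} Consider the functions $g_1,g_2$, the $h_\nu$, the $\gamma$'s and $[x]^+$ of
\eqref{eqnu}, and those occurring in an expression of $z$. They depend on a finite set $F$ of
coordinates; we embed $\R^F$ in $\R^{K^*}$ by setting the other coordinates to zero. Choose a
complete rational fan in $\R^F$ on whose cones all these functions are linear. Subdivide it so that
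each cone is generated by part of a basis of $\Z^F$.

We identify a ray $\rho$ with its primitive vector. Let $\phi_\rho$ be the function which is linear
on each cone, equal to $1$ at $\rho$, and equal to $0$ at the other rays. It has integer
coefficients, so it lies in $G$. Every $g\in G$ depending only on $F$ and linear on the cones equals
$\sum_\rho g(\rho)\phi_\rho$. Hence
\[z=\sum_\mu\mu\otimes a_\mu,\]
where $\mu$ runs through the monomials in the $\phi_\rho$. We show that each term vanishes on $W_1$
or on $W_2$.

\emph{Step 4: the terms.} If the rays occurring in $\mu$ do not span a cone of the fan, the minimum
of its factors is $0$. Then one factor vanishes at each point of $\X$, and so does $\mu$. If
$g_i(\rho)>0$ for a ray $\rho$ occurring in $\mu$, then $0\le\phi_\rho\le g_i$, and $\mu$ vanishes
on $W_i$.

In the remaining case, the rays of $\mu$ span a cone $\tau$ on which $g_1=g_2=0$. By \eqref{eqsep},
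some $h_\nu$ vanishes at a point of the relative interior of $\tau$, hence on $\tau$. The
homomorphism
\[G\to\bigoplus_{\rho\in\tau}\Z\phi_\rho,\qquad g\mapsto\sum_{\rho\in\tau}g(\rho)\phi_\rho\]
then factors through $G_{h_\nu}$. Apply it to \eqref{eqnu} and take the coefficient of $\mu$. This
expresses $a_\mu$ as a linear combination of the $\{1-x\}a$. Only those terms contribute whose
distinguished factor satisfies $\gamma_i(\rho)\ne0$ for some ray $\rho$ of $\tau$.

For such a term, \eqref{eqineq} gives $[x](\rho)\ge1$, whence $\phi_\rho\le[x]^+$. At any
$V\in\X$, we thus have either $\phi_\rho(V)=0$ or $0<\phi_\rho(V)\le v(x)$. Since $\phi_\rho$ is a
factor of $\mu$, in both cases $\mu\otimes\{1-x\}a$ is zero in $\sA^S_q$ at $V$. So
$\mu\otimes a_\mu$ vanishes on all of $\X$. This proves $(*)$.
\end{proof}

\subsection{Proof of Theorem \ref{vanish}}
We prove by induction on $q$, for all $S$ at once, that $H^a(\X,\sU^S_q)=0$ for $a>q$ and that
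\[S(G)\otimes\Pic(\X)^{\otimes q}\to H^q(\X,\sU^S_q)\]
is surjective. For $q=0$ we have $\sU^S_0=\sA^S_0$, and Proposition \ref{flasque} applies.

Let $q\ge1$ and $\sQ=\sA^S_q/\sU^S_q$. By Proposition \ref{flasque}, the boundary map
$H^{a-1}(\X,\sQ)\to H^a(\X,\sU^S_q)$ is surjective for $a\ge1$. By Lemma \ref{gr}, the graded
pieces of $\sQ$ are the $\sU^{S\otimes\Lambda^j}_{q-j}$ with $1\le j\le q$. The induction
hypothesis gives $H^a(\X,\sQ)=0$ for $a\ge q$, which proves the vanishing. It also shows that
$H^{q-1}(\X,\sQ)$ is spanned by classes from the piece $j=1$, of the form
\[s\cdot\gamma\cdot L_2\cdots L_q\qquad(s\in S(G),\ \gamma\in G,\ L_i\in\Pic(\X)).\]

The sequence $0\to\sO^*\to K^*\to\Gamma\to0$ stays exact after tensoring with
$S(\Gamma)\otimes(\sO^*)^{\otimes(q-1)}$, because $\Gamma$ is torsion-free. The resulting sequence
maps to $0\to\Phi_0\to\Phi_1\to\gr_1\to0$. So the boundary of the class above is
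$\pm s\cdot\partial\gamma\cdot L_2\cdots L_q$, with $\partial\gamma\in\Pic(\X)$. \qed

\section{$l$-adic and $p$-adic cohomology}\label{coh}

From now on $\X$ is the Riemann--Zariski space of a scheme $X$ as in Theorem \ref{main}, and
$n\ge1$. The \'etale topos of $\X$ is the limit of those of the blow-ups $X'$. For a bounded below
complex, the stalk of $R\alpha_*$ at $V$ is the \'etale cohomology of $\Spec V$.

We use three theorems on a field $F$, for $m$ a power of $l$.
\begin{enumerate}
\item If $l\ne\car F$, then $K^M_a(F)/m=H^a(F,\mu_m^{\otimes a})$ (Merkurjev--Suslin, Rost,
Voevodsky \cite{voe}).
\item If $l=\car F$, then $K^M_a(F)/l^r=H^0(F,W_r\Omega^a_{\log})$ (Bloch--Gabber--Kato
\cite{bk}). In particular, $K^M_a/l^r$ satisfies Galois descent.
\item If $l=\car F$, then $K^M_a(F)$ has no $l$-torsion (Izhboldin \cite{izh}).
\end{enumerate}

\subsection{Tate twists and the cycle class}\label{twists}
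If $l\ne\car K$, let $j$ be the inclusion of $\X^\circ=\X[1/l]$, and put
$\Z/l^r(n)^\circ=\mu_{l^r}^{\otimes n}$. If $l=\car K$, let $j$ be the inclusion of
$\X^\circ=\Spec K$, and put $\Z/l^r(n)^\circ=W_r\Omega^n_{\log}[-n]$. Correspondingly, $V^\circ$
denotes $V[1/l]$ or the fraction field of $V$. Let $\Q_l/\Z_l(n)^\circ$ be the direct limit over
$r$.

For $A=\Z/m$ or $\Q_l/\Z_l$, let $\sQ_A$ be the cokernel of the symbol map
$\G_m^{\otimes n}\otimes A\to R^nj_*A(n)^\circ$. Define $A(n)$ on $\X_\et$ by the triangle
\begin{equation}\label{eqtwist}
A(n)\to\tau_{\le n}Rj_*A(n)^\circ\to\sQ_A[-n]\xrightarrow{+1}.
\end{equation}
It restricts to $A(n)^\circ$ on $\X^\circ$. The same definition applies to the spectrum of any
valuation ring. It commutes with localization, strict henselization and filtered unions.

This is the usual recipe. On a smooth variety of characteristic $l$ it gives
$W_r\Omega^n_{\log}[-n]$. On a regular scheme flat over $\Z$ it gives the syntomic complexes, and
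Sato's \'etale Tate twists in the semistable case \cite[Th.~1.8]{bm}.

For a complex $E$, put ${}_mE=R\Hom(\Z/m,E)$ and
$\hat E=R\Hom(\Q_l/\Z_l,E)=R\varprojlim{}_{l^r}E$.

\begin{lemma}\label{coeff}
We have ${}_m(\Q_l/\Z_l(n))\simeq\Z/m(n)$.
\end{lemma}

\begin{proof}
Let $V$ be a strictly henselian valuation ring. Then $V^\circ$ is a field, or a henselian valuation
ring in which $l$ is invertible. In the latter case its cohomology is that of its residue field, and
its principal units are $l$-divisible. By (1), (2) and Lemma \ref{free}, we get in both cases
\[H^n(V^\circ,\Z/m(n)^\circ)=u_n(V^\circ).\]
So $R^nj_*\Q_l/\Z_l(n)^\circ$ is divisible, and the functor ${}_m(-)$ commutes with the truncation
in \eqref{eqtwist}.

It remains to see that $0\to\sQ_{\Z/m}\to\sQ_{\Z/mm'}\to\sQ_{\Z/m'}\to0$ is exact for all powers
$m,m'$ of $l$. The stalk of $\sQ_{\Z/m}$ is $u_n(V^\circ)/u_n(V)$. To check exactness for these
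groups we may assume that $V$ has finite rank. Proposition \ref{graded} b) then filters them,
compatibly as $m$ varies, by direct sums of groups $K^M_a(\kappa(\fp))/m$ with
$\car\kappa(\fp)=l$. We conclude by (3).
\end{proof}

We set $H^i_\cont(\X,\Z_l(n))=H^i(R\varprojlim R\Gamma(\X_\et,\Z/l^r(n)))$.

On $\X^\circ$, Kummer theory or $d\log$ gives a map
\[(\G_m[-1])^{\otimes^Ln}\otimes^L\Q_l/\Z_l\to\Q_l/\Z_l(n)^\circ.\]
The corresponding source on $\X_\et$ lies in degrees $\le n$. By adjunction and \eqref{eqtwist},
the map therefore extends uniquely to $\X_\et$, with target $\Q_l/\Z_l(n)$. For the same reason, it
induces on the Zariski site a map
\begin{equation}\label{eqsymb}
(\sO^*[-1])^{\otimes^Ln}\to\hat P,\qquad\text{where }P=\tau_{\le n}R\alpha_*\Q_l/\Z_l(n).
\end{equation}
Cup product now yields maps
\[Z^n\to H^{2n}(\X,\hat P)\to H^{2n}_\cont(\X,\Z_l(n)).\]
The last two groups are derived $l$-complete \cite[Tag 091N]{stacks}, so the first map extends
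uniquely to $\hat Z^n$. This defines \eqref{eqclhat}.

\subsection{Cohomology of a valuation ring}\label{local}
From here on, $u_*$ and $k_*$ are again taken modulo $l$.

Let $V$ be a valuation ring of finite positive rank. Let $V'=V_{\fm^-}=V[1/t]$, and let
$\iota:\Spec V'\to\Spec V$ be the inclusion. Let $Q$ be the restriction to $\Spec\kappa$ of the
cone of $\Z/l(n)\to R\iota_*\Z/l(n)$. There is an exact sequence
\begin{equation}\label{eqloc}
\cdots\to H^q(V,\Z/l(n))\to H^q(V',\Z/l(n))\xrightarrow{\ \partial^q\ }H^q(\kappa,Q)\to\cdots
\end{equation}

Suppose that $l$ is invertible in $V$. The ring $V^{sh}[1/t]$ is henselian, and its residue field
is a strictly henselian valued field with value group $V'^*/V^*$. By tame ramification theory, its
cohomology modulo $l$ is the exterior algebra on the classes of the $t_i$ with $\fp_i=\fm$. Hence
cup product with the $t_I$ gives
\begin{equation}\label{eqtame}
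Q\simeq\bigoplus_I\mu_l^{\otimes(n-|I|)}[-|I|],
\end{equation}
with $I$ as in Proposition \ref{graded} b).

\begin{lemma}\label{semilocal}
Let $V$ be a valuation ring of $K$ in which $l$ is invertible, and let $B$ be its integral closure
in $L=K(\mu_l)$. For every $q$, the map $H^q(B,\Z/l)\to H^q(L,\Z/l)$ is injective, and
\[R\Gamma(\Spec B,\sH^q(\Z/l))=H^q(B,\Z/l)[0].\]
\end{lemma}

\begin{proof}
We may assume that $V$ has finite rank, and argue by induction on it. The ring $B$ is finite
\'etale over $V$. By the analogues of \eqref{eqloc} and \eqref{eqtame} for $B$, injectivity will
follow if, for all $q$, the map
\[H^q(B[1/t],\Z/l)\to\bigoplus_\fn\bigoplus_I t_I\,H^{q-|I|}(\kappa(\fn),\Z/l)\]
is surjective. Here $\fn$ runs through the maximal ideals of $B$.

Fix $\fn$ and $I$. For $i\in I$, the ring $B/t_i^2$ is the product of its local rings. Choose
$t_i'\in B$ with image $t_i$ in the factor at $\fn$, and $1$ in the others. Then $t_i'$ is
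invertible in $B[1/t]$. For $b_1,b_2,\ldots\in B^*$, the class $t'_I\{b_1,b_2,\dots\}$ maps to
$t_I\{\bar b_1,\bar b_2,\dots\}$ at $\fn$, and to $0$ elsewhere. By (1), these elements generate
the target.

The space $\Spec B$ is covered by the open sets $\Spec B_\fn$, and every nonempty open subset of
one of these is a local scheme. By Mayer--Vietoris, $\Spec B$ has Zariski cohomological dimension
$\le1$. This gives exact sequences
\[0\to H^1(\Spec B,\sH^{q-1})\to H^q(B,\Z/l)\to H^0(\Spec B,\sH^q)\to0.\]
The left term dies at the generic point, so it is zero.
\end{proof}

\begin{prop}\label{purity}
Let $V$ be a valuation ring with fraction field $K$. The map
$H^q(V,\Z/l(n))\to H^q(K,\Z/l(n))$ is injective for $q=n$ and $q=n+1$. For $q=n$ its image is
$u_n(V)$.
\end{prop}

\begin{proof}
We may assume that $V$ has finite rank, and argue by induction on it. In rank $0$, use (1) and (2).
By \eqref{eqloc} and the induction hypothesis, it suffices to show that $\partial^{n-1}$ is
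surjective, and that $\partial^n$ induces a bijection
\begin{equation}\label{eqres}
u_n(V')/u_n(V)\to H^n(\kappa,Q).
\end{equation}

Suppose that $\car\kappa\ne l$. The degree of $B/V$ is prime to $l$, so Lemma \ref{semilocal} shows
that $H^q(V,\Z/l(n))$ injects into $H^q(K,\Z/l(n))$ for all $q$. Thus every $\partial^q$ is
surjective. The map \eqref{eqres} is bijective by \eqref{eqtame}, Proposition \ref{graded} b) and
(1).

Suppose that $\car\kappa=l$. Put $W=V^{sh}$ and $W'=W[1/t]$. As $W^\circ=W'^\circ$, the triangle
\eqref{eqtwist} shows that $W$ and $W'$ have the same cohomology in degrees $<n$. By definition,
the cohomology of $W$ is $u_n(W)$ in degree $n$, and zero in higher degrees. By induction, that of
$W'$ is $u_n(W')$ in degree $n$. So $Q$ lies in degrees $\ge n$, and the target of
$\partial^{n-1}$ is zero. An adapted basis of $V$ is also one of $W$, whence an isomorphism of
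Galois modules
\[\sH^n(Q)=u_n(W')/u_n(W)\simeq\bigoplus_Ik_{n-|I|}(\kappa^{sep}).\]
By (2), its invariants are $\bigoplus_Ik_{n-|I|}(\kappa)$. So \eqref{eqres} is bijective, by
Proposition \ref{graded} b).
\end{proof}

\begin{cor}\label{trunc}
The functor ${}_m(-)$ commutes with the truncations $\tau_{\le n}$ and $\tau_{>n}$ of
$R\alpha_*\Q_l/\Z_l(n)$. For $A=\Z/m$ or $\Q_l/\Z_l$, the sheaf $\sH^{n+1}(A(n))$ embeds in the
constant sheaf $H^{n+1}(K,A(n))$.
\end{cor}

\begin{proof}
By Proposition \ref{purity}, Lemma \ref{coeff} and induction on $r$, the group $H^n(V,\Z/l^r(n))$
is generated by symbols of units. So $\sH^n(\Q_l/\Z_l(n))$ is divisible, which gives the first
claim. It follows that $\sH^{n+1}(\Z/m(n))$ is the $m$-torsion of $\sH^{n+1}(\Q_l/\Z_l(n))$. This
reduces the second claim to $A=\Z/l$, where it is Proposition \ref{purity}.
\end{proof}

\subsection{Proof of Theorem \ref{alln} a): coefficients modulo $l$}
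Recall the complex $P$ of \eqref{eqsymb}.

\begin{prop}\label{modl}
We have $H^i(\X,{}_lP)=0$ for $i>2n$, and $Z^n\to H^{2n}(\X,{}_lP)$ is surjective.
\end{prop}

\begin{proof}
By Corollary \ref{trunc}, the cohomology sheaves of ${}_lP$ are the $\sH^q(\Z/l(n))$ with
$0\le q\le n$. We claim that
\begin{equation}\label{eqvan}
H^a(\X,\sH^q(\Z/l(n)))=0\qquad\text{for }q\le n\text{ and }a>q.
\end{equation}
For $q=n$ the sheaf is $\sU_n$ by Proposition \ref{purity}, and Theorem \ref{vanish} applies.

Let $q<n$. The sheaf is zero if $l=\car K$, and is $j_*\sH^q(\mu_l^{\otimes n})$ otherwise. The
functor $j_*$ is exact on Zariski sheaves, because each $\Spec V[1/l]$ is local. So we may work on
$\X^\circ$.

Let $\X_L$ be the space of valuation rings of $L=K(\mu_l)$ lying over $\X^\circ$, and let
$\pi:\X_L\to\X^\circ$ be the projection. On $\X_L$ we have $\sH^q(\Z/l)\simeq\sU_q$. This is
Proposition \ref{purity} in weight $q$ if $q>0$, and is trivial if $q=0$. By Lemma
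\ref{semilocal}, the complex $R\pi_*\sU_q$ is a sheaf, whose stalk at $V$ is $H^q(B,\Z/l)$.
Restriction and trace exhibit $\sH^q(\mu_l^{\otimes n})$ as a direct summand of it. Theorem
\ref{vanish} for $\X_L$ now proves \eqref{eqvan}.

The hypercohomology spectral sequence then gives the vanishing for $i>2n$, and an isomorphism
$H^{2n}(\X,{}_lP)\simeq H^n(\X,\sU_n)$. By Theorem \ref{vanish}, the last group is spanned by
products of divisors.
\end{proof}

\subsection{End of the proof of Theorems \ref{main} and \ref{alln} a)}\label{end}
Let $T=\tau_{>n}R\alpha_*\Q_l/\Z_l(n)$. By Corollary \ref{trunc}, we have
$H^i(\X,\hat T)=\hat H^i_>(\X,\Z_l(n))$.

Derived $l$-complete groups are stable under cokernels and contain no nonzero $l$-divisible
subgroup \cite[Tag 091N]{stacks}. The groups $H^i(\X,\hat P)$ are derived $l$-complete, and
$H^i(\X,\hat P)/l$ embeds in $H^i(\X,{}_lP)$. So Proposition \ref{modl} implies that
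$H^{2n+1}(\X,\hat P)=0$, and that $\hat Z^n\to H^{2n}(\X,\hat P)$ is surjective. The exact sequence
\[H^{2n}(\X,\hat P)\to H^{2n}_\cont(\X,\Z_l(n))\to H^{2n}(\X,\hat T)\to H^{2n+1}(\X,\hat P)\]
therefore gives an isomorphism
\begin{equation}\label{eqC}
\hat C^n\iso H^{2n}(\X,\hat T).
\end{equation}

The complex $R\Gamma(\X,T)$ has $l$-primary torsion cohomology, so it is isomorphic to
$R\Gamma(\X,\hat T)\otimes^L\Q_l/\Z_l$. The universal coefficient sequence
\[0\to H^{2n-1}(\X,\hat T)\otimes\Q_l/\Z_l\to H^{2n-1}(\X,T)\to H^{2n}(\X,\hat T)_\tors\to0\]
is, by \eqref{eqC}, the sequence of Theorem \ref{alln} a). Its left term is divisible. Its right
term has no nonzero divisible subgroup, since it lies in a derived $l$-complete group.

For $n=2$, the complex $T$ lies in degrees $\ge3$. Hence
\[H^3(\X,T)=H^0(\X,\sH^3(\Q_l/\Z_l(2))),\qquad
H^3(\X,\hat T)=\varprojlim H^0(\X,\sH^3(\Z/l^r(2))).\]
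By Corollary \ref{trunc}, $H^0(\X,\sH^3(A(2)))=H^3_\nr(K/X,A(2))$. Theorem \ref{main} follows. \qed

\subsection{A complement}
When $l$ is invertible, the torsion of $\hat C^n$ can be read on the blow-ups themselves, with
finite sums of products of divisors. For a group $M$, write $M/\dv$ for its quotient by its maximal
divisible subgroup.

\begin{cor}
Suppose that $l$ is invertible on $X$, and put
\[C'=\varinjlim_{X'}\Coker\bigl(\Pic(X')^{\otimes n}\otimes\Z_l\to H^{2n}_\cont(X',\Z_l(n))\bigr).\]
Then $C'_\tors/\dv\simeq\hat C^n_\tors\simeq H^{2n-1}_>(\X,\Q_l/\Z_l(n))/\dv$.
\end{cor}

\begin{proof}
We have $\Pic(\X)=\varinjlim\Pic(X')$. Let $D$ be the cone of
\[Z^n\otimes\Z_l[-2n]\to\varinjlim R\Gamma_\cont(X',\Z_l(n)).\]
Then $H^{2n}(D)=C'$. \'Etale cohomology with finite coefficients commutes with the limit over $X'$,
so the derived $l$-completion of $D$ has $\hat C^n$ as its $H^{2n}$. Completion does not change
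$D\otimes^L\Q_l/\Z_l$. Hence the two maps
\[H^{2n-1}(D\otimes^L\Q_l/\Z_l)\to C'_\tors\to\hat C^n_\tors\]
are surjective, and their composite has divisible kernel. So the second map has divisible kernel,
and its target has no nonzero divisible subgroup.
\end{proof}

\section{Case of a smooth variety}

In this section $X$ is a smooth connected variety over a field $k$, and $l$ is arbitrary.

\subsection{Proof of Theorem \ref{alln} b)}
Let $\Z_X(n)$ be Bloch's cycle complex on $X$. We recall three facts; see
\cite[\S\S2.4, 3.1, 3.3 and App.~A]{kahn}.
\begin{itemize}
\item The map \eqref{eqcl} comes from a morphism $\Z_X(n)\otimes\Z_l\to R\alpha_*\Z_l(n)$.
\item This morphism induces $\Z_X(n)\otimes^L\Z/m\iso\tau_{\le n}R\alpha_*\Z/m(n)$
\cite{gl1,gl2,voe}.
\item The Zariski cohomology sheaves of all these complexes have Gersten resolutions \cite{cthk}.
\end{itemize}
Put $P'=\tau_{\le n}R\alpha_*\Z_l(n)$ and $T'=\tau_{>n}R\alpha_*\Z_l(n)$.

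Let $Y\subset X$ be closed of codimension $\ge a$. The Gersten resolutions show that
$H^i_Y(X,\tau_{>n}R\alpha_*\Z/m(n))=0$ for $i\le n+a$. In this range, motivic and \'etale cohomology
modulo $m$ with supports in $Y$ therefore agree. The motivic groups vanish if $a>n$. If $a=n$, they
are concentrated in degree $2n$, and are free over $\Z/m$ on the components of $Y$ of codimension
$n$.

Pass to the limit over $m$. In the coniveau spectral sequence of $R\alpha_*\Z_l(n)$, we find that
$E_1^{a,q}=0$ for $q\le n<a$, and that $E_1^{n,n}$ is the group of cycles of codimension $n$ with
coefficients in $\Z_l$. Since $E_2^{a,q}=H^a(X,\sH^q_\cont(\Z_l(n)))$, it follows that
$H^{2n+1}(X,P')=0$, and that $CH^n(X)\otimes\Z_l\to H^{2n}(X,P')$ is surjective. Thus
\[C^n\iso H^{2n}(X,T').\]

The complex $\Z_X(n)$ lies in degrees $\le n$, so $\sH^n(\Z_X(n))$ maps onto $\sH^n(\Z/l(n))$.
This map factors through $\sH^n_\cont(\Z_l(n))$, so $\sH^{n+1}_\cont(\Z_l(n))$ is torsion-free.
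Hence $T'\otimes^L\Q_l/\Z_l$ lies in degrees $>n$, and equals $\tau_{>n}R\alpha_*\Q_l/\Z_l(n)$. The
universal coefficient sequence for $R\Gamma(X,T')$ is the one we want. \qed

\subsection{Comparison of the two sequences}

\begin{prop}\label{compare}
Pull-back along $\X\to X$ maps \eqref{eqkahn}, as constructed above, to the sequence of Theorem
\ref{main}. It is bijective on the middle terms, and induces
\[C^2_\tors/\dv\iso\hat C^2_\tors.\]
\end{prop}

\begin{proof}
The Tate twists of $X$ map to those of $\X$, since both are given by \eqref{eqtwist}. In the
notation of \S\ref{end}, we get a map $R\Gamma(X,T')\otimes^L\Q_l/\Z_l\to R\Gamma(\X,T)$. Its
adjoint $R\Gamma(X,T')\to R\Gamma(\X,\hat T)$ induces a morphism between the two universal
coefficient sequences.

Both middle terms are subgroups of $H^3(K,\Q_l/\Z_l(2))$. By the Gersten resolution, the first one
consists of the classes which come from every local ring of $X$ of dimension $1$. These rings are
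points of $\X$, so the two subgroups are equal. The last assertion follows on dividing by the
maximal divisible subgroup.
\end{proof}

\subsection{Other schemes}\label{other}
One cannot replace $\X$ by a fixed singular model. Take a smooth complex projective variety of
dimension $\ge5$ with $C^2_\tors\ne0$ \cite{ah}, and let $X$ be a projective hypersurface
birational to it. Then $H^3_\nr(K/X,\Q_l/\Z_l(2))$ is not divisible. But by the Lefschetz
hyperplane theorem, $H^4(X,\Z_l(2))$ is generated by the square of the hyperplane class.

Two questions are not settled here. If $X$ is regular of mixed characteristic, one would like to
replace $\hat C^2$ by the cokernel of a cycle map on $X$ itself, as in Proposition \ref{compare}.
If $X$ is proper over a finite field, one would like to know that $\hat C^2_\tors$ is finite for
$l$ equal to the characteristic, without assuming that $K$ has a smooth proper model.

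\end{document}
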